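# Singularity resolution in a covariant black-hole model with a self-gravitating scalar field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the resolution of the Schwarzschild singularity found by Alonso-Bardaji, Brizuela and Vera survives the backreaction of a propagating field of any amplitude, provided the minimal radius $r_0$ is a constant of the theory. For a minimally coupled massless scalar and arbitrarily large spherical characteristic data, the solution is smooth on a whole Eddington-Finkelstein domain. Every black hole that receives radiation of finite energy and bounded luminosity keeps a spacelike transition surface, with an explicit bound on its curvature, and settles to a vacuum solution. If the minimal radius depends on the mass instead, only a constant field can cross a regular transition surface. The white-hole horizon is less robust, since generic radiation turns it into a curvature singularity. That singularity can also be removed, without changing the Hamiltonian until the spheres are arbitrarily close to $r_0$. All these black holes then have bounded curvature and are future causally geodesically complete.

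## I. INTRODUCTION

The singularity theorems of general relativity (GR) apply to open sets of initial data. A proposal to resolve singularities should therefore hold for more than one exact solution. In spherical symmetry the vacuum has no local degrees of freedom, so this can only be tested by adding matter.

Alonso-Bardaji, Brizuela and Vera [1] constructed a covariant model with holonomy corrections whose vacuum solutions are

$$
ds^2=-\Big(1-\frac{2m}{r}\Big)dv^2+2\,dv\,dz+r^2d\Omega^2,\qquad r_z=\operatorname{sgn}(z)\sqrt{1-\frac{r_0}{r}}. \tag{1}
$$

Here $r(z)$ is even and analytic, with a strict minimum $r(0)=r_0$, and coordinate subscripts denote derivatives. For $2m>r_0$, a regular spacelike hypersurface $\mathcal T=\{z=0\}$ joins a black hole to a white hole. Two schemes are considered in [1]. In one the polymerization parameter $\lambda$ is universal and $r_0\propto m$. In the other $r_0$ is universal. The vacuum analysis does not distinguish them.

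Covariant Hamiltonians of this kind have since been classified and coupled to matter [2–4], but less is known about the resulting solutions. For universal $\lambda$, dust makes the transition surface singular [5,6]. A conformal modification cures this, although it changes the vacuum geometry and does not exclude shell crossings [6,7]. For scalar fields, nonsingular homogeneous interiors have been found with nonminimal couplings [8]. In related theories there are Vaidya solutions [4,9,10], static and perturbative scalar configurations [11], and numerical evolutions [12]. We know of no proof of singularity resolution in these models for an inhomogeneous, self-gravitating, four-dimensional wave field.

We give such a proof for a minimally coupled massless scalar field, with no smallness assumption. For universal $r_0$ we obtain the following.

- *i/* Characteristic data of any size produce a smooth solution for all $v\ge0$ and all $z\in\mathbb R$.
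- *ii/* For black-hole data, $\mathcal T$ remains spacelike, with spheres of area $4\pi r_0^2$. The curvature is bounded uniformly in time in the exterior, on $\mathcal T$, and beyond it up to any radius below that of the final horizon. The solution tends there to (1).
- *iii/* For generic incoming radiation the white-hole horizon at $v=\infty$ is singular. The geodesic completeness of the maximal extension in [1] is thus unstable.
- *iv/* If $r(z)$ levels off instead of bouncing, every solution with black-hole data has bounded curvature and is future causally geodesically complete. The Hamiltonian can be left intact on $z\ge z_*$, for any $z_*>0$.

We also show that a universal $r_0$ is needed: the transition surface cannot survive with constant or scale-dependent $\lambda$. Results *i/*–*iii/* hold for a class of functions $r(z)$ that includes the Simpson-Visser geometry [13].

The Hamiltonian that we start from is due to Alonso-Bardaji and Brizuela [3]. Our tools are adapted from the Einstein-scalar system, namely Christodoulou's reduction to a nonlocal transport equation [14], and redshift and integrated energy estimates [15,16]. In GR the solution ends at $r=0$. Here the estimates can be carried through the interior.

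Section II presents the model. We prove *i/* in Sec. III, and derive the uniform bounds and the final state in Sec. IV. Section V treats curvature and geodesics and completes *ii/*–*iv/*. Section VI discusses the scope of the results, and the Appendix deals with the other schemes.

## II. THE HAMILTONIAN WITH A UNIVERSAL MINIMAL RADIUS

We use the canonical pairs $(K_x,E^x)$ and $(K_\varphi,E^\varphi)$ of [1], with $G=1$ and a prime for $\partial_x$. Write $r=\sqrt{E^x}$ and $b=E^{x\prime}/(2E^\varphi)$. Equation (4.12) of [3], with $h_1=1$, $h_2=r$ and $h_3=1-r_0/r$, is the constraint

$$
\mathcal H_g=-\frac{E^\varphi}{2r}(1+K_\varphi^2)-2(r-r_0)K_xK_\varphi+\frac12br'+rb'. \tag{2}
$$

It generates (1) with the same $r_0$ for every $m$, and its structure function is $(1-r_0/r)E^x/(E^\varphi)^2$.

These variables degenerate on $\mathcal T$. We therefore perform the canonical point transformation

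$$
E^x=r(z)^2,\quad E^\varphi=rr_z\,a,\quad P_a=-rr_zK_\varphi,\quad P_z=-2rr_zK_x-a(rr_z)_zK_\varphi .
$$

The structure function becomes $1/a^2$, so the metric is $-N^2dt^2+a^2(dx+N^xdt)^2+r^2d\Omega^2$. With a scalar field $\phi$ minimally coupled to it, the constraints read

$$
\begin{aligned}
\mathcal H&=-\frac{P_aP_z}{r}+\frac{ar_zP_a^2}{2r^2}+r\Big(\frac{z'}{a}\Big)'+\frac{ar_z}{2}\Big(\frac{z'^2}{a^2}-1\Big)+\frac{P_\phi^2}{2ar^2}+\frac{r^2\phi'^2}{2a},\\
\mathcal D&=P_zz'-aP_a'+P_\phi\phi' .
\end{aligned} \tag{3}
$$

They are smooth at $z=0$, and we take them as the definition of the model.

Covariance can be checked directly for any function $r(z)$. Let $g_{ab}$ be the metric on the $(t,x)$ plane, $\mathcal R$ its Ricci scalar, and $X_z=2r$. Consider the action

$$
S=\frac14\int d^2x\sqrt{-g}\,\Big[X\mathcal R+2r_z\big(1+(\nabla z)^2\big)-2r^2(\nabla\phi)^2\Big]. \tag{4}
$$

Set $k=(\dot z-N^xz')/N$ and $K=(\dot a-(aN^x)')/(Na)$. Up to boundary terms, the gravitational Lagrangian is

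$$
-Na\Big(rkK+\frac{r_zk^2}{2}\Big)-N\Big[r\Big(\frac{z'}a\Big)'+\frac{ar_z}2\Big(\frac{z'^2}{a^2}-1\Big)\Big].
$$

Hence $P_a=-rk$ and $P_z=-a(rK+r_zk)$, and the Legendre transform of (4) is (3). The choice $r=z$ gives GR.

We define the mass function $m$ and the tensor $t_{ab}$ by

$$
f:=(\nabla z)^2=1-\frac{2m}{r},\qquad t_{ab}:=\nabla_a\phi\nabla_b\phi-\frac12g_{ab}(\nabla\phi)^2 .
$$

Varying $g_{ab}$ and $\phi$, and using the trace of the first equation, we obtain

$$
\nabla_a\nabla_bz=\frac{mr_z}{r^2}g_{ab}-r\,t_{ab},\qquad \nabla^a(r^2\nabla_a\phi)=0. \tag{5}
$$

In particular, $\nabla_am=r^2t_{ab}\nabla^bz$. The variation of $z$ gives

$$
\mathcal R=\frac{2m}{r^3}(2r_z^2-rr_{zz})+2r_z(\nabla\phi)^2. \tag{6}
$$

By diffeomorphism invariance, (6) follows from (5) wherever $dz\neq0$.

Only a few properties of $r(z)$ will be needed. Let $H^\infty$ be the space of smooth functions on $\mathbb R$ that are square integrable together with all their derivatives. We assume throughout that

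$$
\inf r=r_0>0,\quad r_{zz}\ge0,\quad |r_z|\le1,\quad \lim_{z\to+\infty}r_z=1,\quad \alpha:=\frac{r_z}{r}\in H^\infty ,
$$

and that the profile is of one of two types.

- A *bouncing* profile is even, with $r_z>0$ for $z>0$. Examples are (1), for which $r_{zz}=r_0/(2r^2)$, and $r=\sqrt{z^2+r_0^2}$ [13].
- A *cylindrical* profile has $r_z\ge0$ everywhere. An example is $r_z=1-r_0/r$. Vacuum interiors that approach a cylinder appear in [7,17].

A cylindrical profile can coincide with (1) on $z\ge z_*$, for any $z_*>0$. It suffices to multiply $r_z$ by a smooth nondecreasing function that vanishes for $z\le0$ and equals one for $z\ge z_*$, and to integrate inward from $z_*$.

## III. THE SOLUTION FOR ARBITRARY DATA

### A. Half-null chart

We work on $\mathcal U=\{v\ge0,\ z\in\mathbb R\}\times S^2$ with the line element

$$
ds^2=-A^2f\,dv^2+2A\,dv\,dz+r(z)^2d\Omega^2 . \tag{7}
$$

The future-pointing radial null directions are $-\partial_z$ and $L:=\partial_v+c\,\partial_z$, with $c:=Af/2$. We call the integral curves of $L$ outgoing rays, and define

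$$
\zeta:=r\phi_z,\qquad \theta:=rL\phi,\qquad B:=Am,\qquad \kappa:=\frac{\alpha B}{r}.
$$

Note that $c=A/2-B/r$ and $\nabla z=L/A+(f/2)\partial_z$.

The $zz$ component and the trace of the first equation in (5) are

$$
A_z=\frac{A\zeta^2}{r},\qquad c_z=\kappa . \tag{8}
$$

Given the former, the latter is equivalent to $B_z=A\zeta^2/2$, and also to $m_z=f\zeta^2/2$. The remaining component amounts to

$$
Lm=\frac{\theta^2}{A}. \tag{9}
$$

The wave equation reads $r\zeta_v+(r\theta+rc\zeta)_z=0$, and the integrability condition for $\phi$ is $(\zeta/r)_v=[(\theta-c\zeta)/r]_z$. Together they are equivalent to

$$
\theta_z=-\alpha c\zeta,\qquad \zeta_v+(c\zeta)_z=L\zeta+\kappa\zeta=-\alpha\theta . \tag{10}
$$

The free data are a number $M_0$, a function $\zeta_0=\zeta(0,\cdot)\in H^\infty$, and a smooth function $\Psi(v)$ that describes the radiation arriving from past null infinity. As $z\to+\infty$ we require

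$$
A\to1,\qquad \theta\to\Psi,\qquad m\to M(v):=M_0+\int_0^v\Psi^2dv .
$$

The radial equations then give

$$
A=\exp\Big(-\int_z^\infty\frac{\zeta^2}{r}dz\Big),\quad B=M-\frac12\int_z^\infty A\zeta^2dz,\quad \theta=\Psi+\int_z^\infty\alpha c\zeta\,dz, \tag{11}
$$

and $\phi=-\int_z^\infty\zeta\,dz/r$. The problem is thus reduced to the evolution equation for $\zeta$ in (10).

Equation (9) holds automatically. From $[\partial_z,L]=\kappa\partial_z$, $Lf=\kappa f-2Lm/r$ and (10), one finds

$$
\partial_z(Lm)=-\frac{\zeta^2}{r}Lm-\alpha f\zeta\theta .
$$

The function $\theta^2/A$ satisfies the same equation, so $Q:=A\,Lm-\theta^2$ depends only on $v$. Integrating $m_v=(Q+\theta^2)/A-cm_z$ in $v$ and letting $z\to\infty$ gives $M-M_0=\int_0^v(Q+\Psi^2)dv$. Hence $Q=0$.

### B. Existence on the whole domain

We write $\|\cdot\|$ for the norm of $L^2(dz)$. By (11) and the Cauchy-Schwarz inequality, $A$, $B$, $c$, $\kappa$ and $\theta-\Psi$ are bounded in the supremum norm when $\|\zeta\|$ and $M$ are bounded. On such sets they are also Lipschitz functions of $(\zeta,M)\in L^2\times\mathbb R$. Equation (10) gives

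$$
\frac{d}{dv}\|\zeta\|^2=-\int(\kappa\zeta^2+2\alpha\theta\zeta)\,dz, \tag{12}
$$

and, for $j\ge0$,

$$
L\,\partial_z^j\zeta+(j+1)\kappa\,\partial_z^j\zeta=-\partial_z^j(\alpha\theta)-\sum_{i=1}^{j}\binom{j+1}{i+1}\partial_z^i\kappa\;\partial_z^{j-i}\zeta . \tag{13}
$$

By (11), the right-hand side of (13) contains derivatives of $\zeta$ only up to order $j-1$. Each of its terms has $\alpha$ or a derivative of $\alpha$ as a factor. Induction on $j$ and Grönwall's inequality then show that a bound on $\|\zeta\|$ over $[0,V]$ bounds every $\partial_z^j\zeta$ in $L^2\cap L^\infty$. No derivative of $\Psi$ enters these bounds.

Local solutions follow by iteration. At each step we solve the linear transport equation (10), with $c$ and $\theta$ computed from the previous iterate. By (12), the norms stay below $\|\zeta_0\|+1$ for a time that depends only on $\|\zeta_0\|$ and on bounds for $M$ and $\Psi$. By (13), all higher norms are bounded during that time. Differences obey

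$$
\partial_v\delta\zeta+\partial_z(c\,\delta\zeta)=-\tilde\zeta_z\,\delta c-\tilde\zeta\,\delta\kappa-\alpha\,\delta\theta , \tag{14}
$$

where $\tilde\zeta$ is the second of the two functions compared. The Lipschitz property gives convergence in $L^2$, and interpolation gives it in every Sobolev norm. The limit is smooth in $v$ by the equation, and it is unique by (14).

The solution continues for as long as $\|\zeta\|$ stays bounded. To bound this norm, observe that (9) makes $m$ nondecreasing along outgoing rays, whatever the sign of $r_z$. Since $0<A\le1$, this and (11) imply

$$
\min\{0,\inf_z m(0,z)\}\le B\le M(v). \tag{15}
$$

Because $r\ge r_0$, the coefficients $c$ and $\kappa$ are therefore bounded by the data alone, and $|\theta|\le|\Psi|+C\|\zeta\|$. On any interval $[0,V]$, Eq. (12) becomes the linear inequality

$$
\frac d{dv}\|\zeta\|^2\le C(\|\zeta\|^2+\Psi^2),
$$

which excludes blowup.

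*Thus any data $(M_0,\zeta_0,\Psi)$ determine a unique solution with $\zeta\in C([0,\infty);H^\infty)$. The metric (7) and the scalar field are smooth on all of $\mathcal U$.*

On each ingoing cone, $A\ge\exp(-\|\zeta\|^2/r_0)$. Its generators have affine parameter $\int A\,dz$, so they are complete, and $m$ has a finite limit as $z\to-\infty$. For a bouncing profile they all reach a second region where $r\to\infty$.

We shall also need a consequence of (14). Two solutions with the same $(M_0,\zeta_0)$ satisfy

$$
\sup_{[0,V]\times\mathbb R}\big(|\delta c|+|\delta\theta-\delta\Psi|\big)\le C\int_0^V|\delta\Psi|\,dv, \tag{16}
$$

where $C$ depends on the two functions $\Psi$ only through their supremum norms on $[0,V]$.

## IV. GLOBAL STRUCTURE OF THE BLACK-HOLE SOLUTIONS

From now on we consider *black-hole data*, defined by two conditions.

- The radiation has finite energy and bounded luminosity, that is, $\Psi\in L^2\cap L^\infty$.
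- The initial cone contains a marginally trapped sphere, that is, $f(0,z_0)=0$ at a point with $r_z(z_0)>0$.

We set $m_0=r(z_0)/2$ and $M_\infty=\lim_{v\to\infty}M(v)$. We denote by $\mathcal U_+$ the region $r_z\ge0$. It is $\{z\ge0\}$ for a bouncing profile and all of $\mathcal U$ for a cylindrical one.

### A. Trapped and antitrapped regions

The function $W:=2rc=A(r-2m)$ has the sign of $f$ and, by (8), satisfies

$$
W_z=Ar_z . \tag{17}
$$

Its zero at $z_0$ is simple, and continues to a smooth curve $z_a(v)$, the apparent horizon. There $c=m_z=0$, so $m_a:=r(z_a)/2$ obeys

$$
\frac{dm_a}{dv}=\frac{\theta^2}{A}\Big|_{z_a}\ge0 . \tag{18}
$$

By (17), within $\mathcal U_+$ we have $f>0$ for $z>z_a$ and $f<0$ for $z<z_a$. Since $m_z=f\zeta^2/2$, it follows that $m\ge m_a$ on $\mathcal U_+$, and $m\le M$ for $z\ge z_a$. Thus $z_a$ is nondecreasing and bounded. It remains a simple zero for all $v$ and tends to a limit $z_f$, with

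$$
m_0\le m_f:=\frac{r(z_f)}2\le M_\infty .
$$

Consider now a bouncing profile. Since $A$ is nondecreasing in $z$ and $r_z$ is odd, (17) gives

$$
W(v,-z)\le W(v,z)\qquad\text{for } z\ge0. \tag{19}
$$

On $z<0$, the function $W$ is strictly decreasing and tends to $+\infty$ as $z\to-\infty$. It therefore has exactly one more zero, $z_w(v)\le-z_a(v)$.

The mean curvature vector of the spheres is $2\alpha\nabla z$. They are trapped for $0<z<z_a$ and antitrapped for $z_w<z<0$. *The two regions are separated by the spacelike hypersurface $\mathcal T=\{z=0\}$, which is foliated by totally geodesic spheres of area $4\pi r_0^2$.*

### B. Bound on the mass

Define

$$
m_*:=m_0\exp(-2\sup\zeta_0^2),\qquad \mu:=\log(m/m_*).
$$

Equations (9) and (10) combine into the identity

$$
L(\mu-2\zeta^2)=\frac{1-r_z}{B}\,\theta^2+\frac{r_z}{B}\Big(\theta+\frac{2B\zeta}{r}\Big)^2 . \tag{20}
$$

On $\mathcal U_+$ the right-hand side is nonnegative, and so is the initial value of $\mu-2\zeta^2$. An outgoing ray followed to the past cannot leave $\mathcal U_+$, because $c<0$ on $\mathcal T$. Therefore

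$$
2\zeta^2\le\mu\qquad\text{on }\mathcal U_+. \tag{21}
$$

This turns the radial equation for the mass into a linear inequality,

$$
-\mu_z=\Big(\frac1r-\frac1{2m}\Big)\zeta^2\le\frac{\mu}{2r}.
$$

Integrating inward from the apparent horizon, we find

$$
\mu(v,z)\le\log\Big(\frac{m_f}{m_*}\Big)\exp\int_z^{z_f}\frac{dz}{2r}\qquad\text{for } z\le z_a(v)\text{ in }\mathcal U_+ . \tag{22}
$$

For the profile (1), the exponential at $z=0$ equals $\sqrt{2m_f/r_0}+\sqrt{2m_f/r_0-1}$. Hence, at all times and for all $z\ge0$,

$$
m_0\le m\le m_*\Big(\frac{M_\infty}{m_*}\Big)^{\sqrt{8M_\infty/r_0}} . \tag{23}
$$

*The incoming radiation enters this bound only through its total energy.*

### C. Bounds uniform in time

Fix any $z_2<z_f$ with $r_z(z_2)>0$. Set $z_1=-z_2$ for a bouncing profile and $z_1=-\infty$ for a cylindrical one, and let $\mathcal V$ be the region $z\ge z_1$. Choose $v_1$ with $z_a(v_1)>z_2$. Section III controls the solution for $v\le v_1$, so we take $v\ge v_1$. The constants below may depend on the data and on $z_2$, but not on $v$. By (15), $|c|\le C$ and $|\kappa|\le C|\alpha|$ everywhere.

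*The region $z\ge z_2$.* Here $m$ and $\zeta$ are bounded, by (21), (22) and the exterior bound $m\le M_\infty$. Where $r\ge4M_\infty$ we have $f\ge1/2$, and thus $\zeta^2\le4m_z$. Consequently $\int_{z_2}^\infty\zeta^2dz\le C$, and (11) yields

$$
A\ge A_*>0,\qquad |\theta|\le C .
$$

*The region $z_1\le z\le z_2$.* Equations (17) and (19) give

$$
W(v,z)\le W(v,z_2)\le-A_*\big[r(z_a(v_1))-r(z_2)\big].
$$

Since $r\le r(z_2)$ in this region,

$$
c\le-c_*<0 . \tag{24}
$$

We may then use $z$ as a parameter on both families of rays. By (10), along outgoing and ingoing rays respectively,

$$
\Big|\frac{d\zeta}{dz}\Big|\le C|\alpha|(|\zeta|+|\theta|),\qquad |\theta_z|\le C|\alpha||\zeta| .
$$

Followed to the past, these rays reach $z=z_2$ or $v=v_1$, where the fields are bounded. Thus $Y(z):=\sup_{v_1\le v\le V}(|\zeta|+|\theta|)$ satisfies

$$
Y(z)\le C+C\int_z^{z_2}|\alpha|\,Y\,dz ,
$$

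with constants independent of $V$. The integral of $|\alpha|$ over $(z_1,z_2)$ is the total variation of $\log r$, which is finite for both types of profile. Grönwall's inequality shows that $\zeta$ and $\theta$ are bounded on $\mathcal V$.

### D. The final state

For any weight $w(z)$ and $\epsilon=\pm1$, Eqs. (10) imply

$$
\begin{aligned}
&\partial_v(w\zeta^2)+\partial_z\big[w(c\zeta^2+\epsilon\theta^2)\big]=-\mathcal Q_\epsilon,\\
&\mathcal Q_\epsilon:=(w\kappa-w_zc)\zeta^2+2w\alpha(1+\epsilon c)\zeta\theta-\epsilon w_z\theta^2 .
\end{aligned} \tag{25}
$$

We apply this identity on each side of the apparent horizon, with a large constant $\nu$.

Outside, we take $\epsilon=1$ and $w=r^{-\nu}$, so that

$$
\mathcal Q_+=w\alpha\big[(B/r+\nu c)\zeta^2+2(1+c)\zeta\theta+\nu\theta^2\big].
$$

Here $0\le c\le1/2$ and $B/r+\nu c\ge A/2\ge A_*/2$. The bracket is uniformly positive definite for large $\nu$.

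Inside, we take $\epsilon=-1$ and $w>0$ with $w_z=\nu\beta w$, where $\beta:=|\alpha|+e^{z/r_0}/r_0$. As $\beta$ is integrable on $(z_1,z_f)$, the weight lies between two positive constants. Now

$$
\mathcal Q_-=w\beta\big[(\kappa/\beta-\nu c)\zeta^2+2(\alpha/\beta)(1-c)\zeta\theta+\nu\theta^2\big].
$$

On $[z_2,z_a]$, the ratio $\kappa/\beta$ has a positive lower bound and $c\le0$. On $(z_1,z_2]$, this ratio is bounded and (24) holds. The cross coefficient is bounded, so this bracket is also uniformly positive definite for large $\nu$.

We integrate (25) over the two regions. The flux at $z=+\infty$ vanishes. The flux at the inner end, $w(\theta^2-c\zeta^2)$, is nonnegative and can be dropped. Hence

$$
\begin{aligned}
\frac{d}{dv}\int_{z_a}^\infty w\zeta^2dz+\int_{z_a}^\infty\mathcal Q_+dz&\le w\theta^2\big|_{z_a},\\
\frac{d}{dv}\int_{z_1}^{z_a}w\zeta^2dz+\int_{z_1}^{z_a}\mathcal Q_-dz&\le w\Big(\theta^2+\zeta^2\frac{dz_a}{dv}\Big)\Big|_{z_a}.
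\end{aligned}
$$

Both right-hand sides are integrable in $v$, by (18) and the boundedness of $\zeta$ and $z_a$. For every compact interval $I$ with $z\ge z_1$ we conclude that

$$
\sup_v\int_{z_1}^\infty\zeta^2dz<\infty,\qquad \int_0^\infty dv\int_I(\zeta^2+\theta^2)\,dz<\infty . \tag{26}
$$

The first estimate bounds $A$ from below on $\mathcal V$, and therefore bounds $m=B/A$.

The second says that $e_I(v):=\int_I\zeta^2dz$ is integrable. Its derivative is bounded by (10) and Sec. IV C, so $e_I\to0$. Enlarge $I$ to contain $[z_0,z_f]$, and call its upper end $Z$. On $I$ we have

$$
|m-m_a|\le Ce_I,\qquad |\log A|\le\frac{e_I}{r_0}+\frac{C}{r(Z)},\qquad \phi^2\le Ce_I+C\int_Z^\infty\frac{dz}{r^2}.
$$

We let $v\to\infty$ and then $Z\to\infty$.

*For all black-hole data, $m$, $1/A$, $\zeta$ and $\theta$ are bounded on $\mathcal V$. As $v\to\infty$, we have $m\to m_f$, $A\to1$ and $\phi\to0$, so the metric tends to the vacuum solution of mass $m_f$. The convergence is uniform on compact subsets of $z>-z_f$ for a bouncing profile, and of $\mathbb R$ for a cylindrical one.*

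## V. CURVATURE AND GEODESICS

### A. Curvature

The Riemann tensor of (7) is determined by $\mathcal R$, given in (6), together with

$$
\frac{\nabla_a\nabla_br}{r}=\frac{r_{zz}}{r}\nabla_az\nabla_bz+\frac{mr_z^2}{r^3}g_{ab}-r_zt_{ab}
\qquad\text{and}\qquad \frac{1-r_z^2f}{r^2}. \tag{27}
$$

In the normalized null frame $\{-\partial_z,L/A\}$, the components of $dz$ are $-1$ and $f/2$. The nonzero components of $t_{ab}$ are $\zeta^2/r^2$ and $\theta^2/(Ar)^2$. In addition, $(\nabla\phi)^2=2\zeta\theta/(Ar^2)$ and $r_{zz}/r=\alpha_z+\alpha^2$.

By Sec. IV, *all frame components of the Riemann tensor, and hence all its polynomial invariants, are bounded on $\mathcal V$.* For a cylindrical profile, $\mathcal V$ is the whole of $\mathcal U$.

For the profile (1), the four-dimensional Ricci scalar is

$$
R=\frac{3mr_0}{r^4}+2r_z(\nabla\phi)^2 .
$$

Every explicit matter term in (6) and (27) carries a factor $r_z$, which acts as an effective gravitational coupling. On $\mathcal T$ the curvature is thus exactly that of the vacuum solution with the local value of $m$, and (23) bounds it explicitly.

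Beyond $\mathcal T$ this coupling is negative, as also happens in the two-dimensional bounces of [9]. The change of sign is forced by the analytic continuation of (3) through $z=0$.

### B. Geodesics

Consider a future-directed causal geodesic $\gamma$ with affine parameter $s$ and angular momentum $J$. A dot now stands for $d/ds$. The quantities $p:=A\dot v$ and $q:=2(c\dot v-\dot z)$ are nonnegative and satisfy

$$
pq=\varepsilon+\frac{J^2}{r^2}, \tag{28}
$$

with $\varepsilon=1$ in the timelike case and $\varepsilon=0$ in the null case. The Euler-Lagrange equation for $z$ and (8) give

$$
\dot p=-\frac{mr_z}{r^2}p^2-\frac{\zeta^2}{2r}pq+\frac{J^2r_z}{r^3}. \tag{29}
$$

If $pq>0$, we differentiate (28) and use $\dot A=\dot v\,LA-qA_z/2$. The terms in $\zeta^2q$ cancel, leaving

$$
\frac{d}{ds}\log(Aq)=\big(\kappa-2\vartheta\alpha c+L\log A\big)\dot v,\qquad \vartheta:=\frac{J^2}{r^2pq}\in[0,1]. \tag{30}
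$$

If $pq=0$, the geodesic is radial and null, and $Aq$ is constant.

By Sec. III, both $1/A$ and the bracket in (30) are bounded on every strip $0\le v\le V$. Therefore $q$ is bounded while $\gamma$ stays in such a strip. Over a finite affine interval, $\dot z=c\dot v-q/2$ and the angular velocity $J/r^2$ are then integrable. The geodesic has an endpoint and can be continued. So it can be future incomplete only if $v\to\infty$ at finite $s$.

On $\mathcal U_+$, however, (29) gives $\dot p\le J^2/r_0^3$, and $A$ has a positive lower bound. Thus $\dot v$ grows at most linearly, and every geodesic that stays in $\mathcal U_+$ is complete.

*For a cylindrical profile, the solution with any black-hole data is future timelike and null geodesically complete.*

This also provides dynamical spacetimes that are complete in both directions. Take $\zeta_0=0$, $2M_0>r_0$, and any $\Psi\in L^2\cap L^\infty$ that vanishes near $v=0$. The solution joins smoothly, across $v=0$, to the Kruskal extension of the vacuum black hole.

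That vacuum extension is causally complete. A future-inextendible causal geodesic cannot remain in a compact Kruskal rectangle, so it enters one of the two ingoing charts, where the result above applies. Time reflection gives the statement for the past. In the joined spacetime, (30) shows that a past-directed causal geodesic is either complete or enters the vacuum part. The whole spacetime is therefore causally geodesically complete, and its curvature invariants are bounded.

For a bouncing profile, an incomplete geodesic must cross $\mathcal T$ and have $v\to\infty$. By (24), $\dot z\le-c_*\dot v$ while $|z|\le z_2$, for every $z_2<z_f$ and large $v$. Hence $\limsup z\le-z_f$. *No causal geodesic can end before it has crossed the bounce and come arbitrarily close to, or passed, the radius $2m_f$.*

#### Proper time to the transition surface

Let a timelike curve start at $0<z\le z_a(v_0)$, and write $\bar m=m_a(v_0)$. While $z>0$, the coordinate $z$ decreases along it and $m\ge\bar m$. From $2\dot z=fp-q$ and $pq\ge1$ we get $\dot z^2\ge-f\ge2\bar m/r-1$. For the profile (1), the proper time spent in $z>0$ is therefore at most

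$$
\int_{r_0}^{2\bar m}\frac{r\,dr}{\sqrt{(r-r_0)(2\bar m-r)}}=\pi\Big(\bar m+\frac{r_0}{2}\Big).
$$

Since no geodesic ends in $z\ge0$, every freely falling observer who enters the trapped region crosses $\mathcal T$ within this time.

### C. The white-hole horizon

It remains to examine the boundary $v=\infty$ behind a bounce. The blueshift mechanism of [18] suggests that it is unstable, as discussed for related geometries in [9,19]. We prove this for the nonlinear system. The use of pulses sent at late times follows the spirit of the linear argument in [20].

Fix a bouncing profile and black-hole data $(M_0,\zeta_0)$ on the initial cone. Let $\gamma_y$ be the outgoing ray that starts at $z=y\in(z_w(0),z_0)$, affinely parametrized with $\dot z=-1$ initially. Equation (5) gives $\ddot z=-r\dot\phi^2$. Hence $\dot z\le-1$ and $W<0$ along the whole ray. By (24), the ray eventually enters $z<-z_2$, for each $z_2<z_f$.

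Equation (29) with $q=J=0$ yields

$$
\frac{d}{ds}\Big(\frac rp\Big)=\frac{r_z}{2}.
$$

The right-hand side is eventually below a negative constant, while $r/p>0$. So $\gamma_y$ reaches $v=\infty$ at a finite affine parameter. In vacuum it continues there across the white-hole horizon.

With matter, $\dot\phi=2\dot z\,\theta/W$. For $z<0$ the Ricci tensor then satisfies

$$
-R_{\mu\nu}\dot\gamma^\mu\dot\gamma^\nu=\frac{2\ddot r}{r}=\frac{2r_{zz}}{r}\dot z^2+2|r_z|\dot\phi^2\ge8|r_z|\frac{\theta^2}{W^2}. \tag{31}
$$

The denominator tends to zero. Indeed, once the ray is in $z<-z_2$, Eq. (17) and Sec. IV D give

$$
0<-W\le-W(v,-z_2)\longrightarrow2m_f-r(z_2),
$$

and $z_2$ can be taken arbitrarily close to $z_f$. Since the rays do not cross, $W\to0$ uniformly for $y$ in a compact set.

Let $\mathcal P$ be the Fréchet space of smooth functions $\Psi\in L^2\cap L^\infty$, with these two norms and the seminorms of $C^n[0,n]$. Let $I_n$ be increasing compact intervals that exhaust $(z_w(0),z_0)$. Define $\mathcal O_n\subset\mathcal P$ as the set of those $\Psi$ for which every $\gamma_y$ with $y\in I_n$ contains a point with

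$$
v>n\qquad\text{and}\qquad|\theta|>n|W| .
$$

By (16) and the boundedness of $c_z$, the rays and the fields on them depend continuously on $(y,\Psi)$. As $I_n$ is compact, $\mathcal O_n$ is open.

To see that it is dense, fix $\Psi$ and $\delta>0$. Choose $V>n$ so large that $|W|<\delta/(4n)$ on these rays for $v\ge V$. Let $\chi$ be a smooth bump supported in $[-1,1]$, with $0\le\chi\le\chi(0)=1$, and set

$$
\Psi_\eta(v)=\Psi(v)+\delta\,\chi\Big(\frac{v-V}{\eta}\Big).
$$

By (16), as $\eta\to0$ the rays, together with $W$ and $\theta-\Psi_\eta$ along them, converge uniformly on $[0,V+1]$ to their unperturbed values. The difference between the values of $\theta$ at $v=V$ and $v=V+\eta$ on each ray thus tends to $\delta$, uniformly in $y\in I_n$.

For small $\eta$, one of those two points has $|\theta|>\delta/3>n|W|$, and so $\Psi_\eta\in\mathcal O_n$. Taking $\delta$ small and $V$ large places $\Psi_\eta$ in any prescribed neighborhood of $\Psi$. By Baire's theorem, $\bigcap_n\mathcal O_n$ is a dense $G_\delta$ set, and (31) applies to it.

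*For a dense $G_\delta$ set of incoming radiation, $R_{\mu\nu}\dot\gamma^\mu\dot\gamma^\nu$ is unbounded within a finite affine parameter along every ray $\gamma_y$. None of these rays can be continued in any $C^2$ extension of the spacetime.*

## VI. CONCLUDING REMARKS

We have extended the singularity resolution of [1] from a one-parameter family of vacuum solutions to an infinite-dimensional space of dynamical ones. Neither homogeneity nor a small amplitude is required, and the matter coupling is minimal.

Matter also separates choices that look equivalent in vacuum. The transition surface survives when $r_0$ is universal, and it does not when $r_0$ depends on the mass. Bouncing and cylindrical interiors are both complete in vacuum, but only the cylindrical ones remain complete under arbitrary radiation.

The results are restricted to spherical symmetry and a massless field. A theory with universal $r_0$ has no regular center, and its $m=0$ solution is not Minkowski spacetime, so it does not describe the collapse of a star with a center. The curvature bounds depend on the data, just as they depend on $m$ in vacuum, and we do not claim that (23) is sharp. Finally, genericity in Sec. V C refers to a topology that allows narrow pulses at late times. We have not determined whether the tail of a single compactly supported pulse already makes the white-hole horizon singular.

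## APPENDIX: MODELS WITH A MASS-DEPENDENT MINIMAL RADIUS

In the notation of Sec. II, the constraint and the mass of [1] with universal $\lambda$ are

$$
\begin{aligned}
\sqrt{1+\lambda^2}\,\mathcal H_g={}&-\frac{E^\varphi}{2r}\Big(1+\frac{\sin^2\lambda K_\varphi}{\lambda^2}\Big)-rK_x\frac{\sin2\lambda K_\varphi}{\lambda}(1+\lambda^2b^2)+\Big(\frac{br'}2+rb'\Big)\cos^2\lambda K_\varphi,\\
m={}&\frac r2\Big(1+\frac{\sin^2\lambda K_\varphi}{\lambda^2}-b^2\cos^2\lambda K_\varphi\Big).
\end{aligned}
$$

The structure function is $F=h\,r^2/(E^\varphi)^2$, where

$$
h=\frac{1+\lambda^2b^2}{1+\lambda^2}\cos^2\lambda K_\varphi=1-\frac{\lambda^2}{1+\lambda^2}\frac{2m}{r}.
$$

Minimal coupling preserves covariance, and $m$ is a spacetime scalar [2]. The matter terms do not contain $K_x$, so the derivative of $r$ along the unit normal $n$ keeps its vacuum form,

$$
n(r)=\frac{(1+\lambda^2b^2)\sin2\lambda K_\varphi}{2\lambda\sqrt{1+\lambda^2}} .
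$$

With $f=1-2m/r$ and $\mathcal D_g=-K_xE^{x\prime}+E^\varphi K_\varphi'$, direct substitution gives

$$
Fr'^2-n(r)^2=hf,\qquad m'=\sqrt{1+\lambda^2}\,\frac{r}{E^\varphi}\big(n(r)\mathcal D_g-r'\mathcal H_g\big).
$$

Let $e=\sqrt F\,\partial_x$. The constraints read $\sqrt F\,\mathcal H_g=-r^2t(e,e)$ and $F\mathcal D_g=-r^2t(n,e)$. Since the slicing is arbitrary, we obtain, where $h>0$,

$$
(\nabla r)^2=hf,\qquad \sqrt h\,\nabla_am=\pm\sigma r^2t_{ab}\nabla^br, \tag{A1}
$$

with $\sigma=\sqrt{1+\lambda^2}$.

For a scale-dependent $\lambda(r)$, including the $\bar\mu$ scheme, the same steps apply to Eqs. (56), (58) and (60) of [2], with $\omega=\lambda(r)$ and the other free functions at their GR values. They give (A1) with $h=1+\lambda(r)^2f$ and $\sigma=1$. In all these models $\partial_mh\neq0$.

Consider any model that satisfies (A1) with a smooth $h(r,m)$ and $\partial_mh\ne0$. Suppose that a solution has a regular transition surface $\mathcal T$ of the kind found in [1]. By this we mean a connected, spherically symmetric, spacelike hypersurface in $f<0$ such that:

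- the metric and $r$ are $C^2$ near it, while $m$ and $\phi$ are $C^1$;
- $dr=0$ on it, and the second normal derivative of $r$ is positive.

By the first equation in (A1), $h$ and $dh$ vanish on $\mathcal T$. Since $dh=\partial_rh\,dr+\partial_mh\,dm$, it follows that $dm=0$ there.

The Hessian of $r$ on $\mathcal T$ is a nonzero multiple of $n_an_b$, where $n$ is now the unit normal to $\mathcal T$. Hence $\nabla r/\sqrt h$, whose squared norm is $f$, tends to $\pm\sqrt{-f}\,n$ as one approaches $\mathcal T$ along the normal.

Dividing the second equation in (A1) by $\sqrt h$ and taking this limit gives $t_{ab}n^b=0$. But $2t(n,n)=n(\phi)^2+e(\phi)^2$, so $d\phi=0$ on $\mathcal T$. Uniqueness for the wave equation then gives the following.

*If the minimal radius depends on the mass, the scalar field must be constant throughout the domain of dependence of any regular transition surface.*

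The obstruction known for dust [5,6] thus holds for arbitrary spherical scalar fields. It is absent when $\partial_mh=0$, which is the case of (3).
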